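# Subcritical sharpness for the vacant set of the random walk loop soup on $\mathbb Z^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study percolation of the sites of $\mathbb Z^3$ left unvisited by the simple random walk loop soup of intensity $\alpha$, two sites being adjacent when their distance is at most $R$. For every $R\ge1$ we show that there is no intermediate phase at intensities $\alpha\geq1$: absence of percolation at such an intensity forces stretched exponential decay of connection probabilities at all larger ones. For large $R$ we show that the critical intensity exceeds $1$, so that the transition is sharp. For the nearest-neighbor case $R=1$, sharpness is reduced to the inequality $\alpha_*>1$, which we do not prove. The main tool is a Cauchy–Schwarz inequality for the effect of adding an open path to the soup.

## 1. Introduction

This article concerns the subcritical phase of the vacant set of the random walk loop soup in three dimensions. The soup [9, 10] is a Poisson cloud of random walk loops of all sizes, and the covariances of its vacant set on $\mathbb Z^3$ decay only like $|x|^{-2}$. The closest earlier work is that of Alves and Sapozhnikov [2], who proved a decoupling inequality for the soup and described the vacant set at small intensity. We ask whether connection probabilities decay quickly as soon as the vacant set stops percolating. We know of no published result on this question.

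For the two best studied strongly correlated models the answer is positive: see [4] for level-sets of the Gaussian free field and [5] for the vacant set of random interlacements. There, the large-scale part of the model can be absorbed, up to very small errors, into a small change of the parameter. The loop soup is harder to treat in this way. A box of side $s$ typically meets a bounded number of loops of diameter $s$, so these loops obey no law of large numbers, yet each is a connected set of dimension two.

Let us state the results. A *loop* is a nearest-neighbor path $\ell=(x_0,\dots,x_n)$ in $\mathbb Z^3$ with $x_n=x_0$ and length $|\ell|=n\ge2$. Its *root* is $x_0$. The soup $\mathcal L^\alpha$ is the Poisson process of loops with intensity $\alpha\mu$, where
$$\mu(\ell)=\frac{1}{|\ell|\,6^{|\ell|}},$$
and $\mathcal V^\alpha$ is the set of sites that it does not visit. Fix an integer $R\geq1$ and call two sites adjacent if their $\ell^1$-distance is at most $R$. This choice affects the connectivity of $\mathcal V^\alpha$ only, not the loops. Let $\theta_n(\alpha)$ be the probability that $0$ is connected in $\mathcal V^\alpha$ to the complement of $[-n,n]^3$, and set
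$$\alpha_*(R)=\inf\{\alpha:\theta_n(\alpha)\to0\},\qquad
\alpha_{**}(R)=\inf\{\alpha:\theta_n(\alpha)\le e^{-cn^{c}}\text{ for some }c>0\text{ and all }n\geq1\}.$$
Clearly $\alpha_*\le\alpha_{**}$. Using loops of length two only, one sees that $\alpha_*<\infty$. In Theorem 5.1 we prove that
$$\alpha_{**}(R)\le\max\{\alpha_*(R),1\}\qquad\text{for all }R\ge1. \tag{1.1}$$
In Theorem 6.1 we prove that $\alpha_*(R)\ge3/2$ for all $R$ beyond some $R_0$. Together these give
$$\alpha_*(R)=\alpha_{**}(R)\qquad\text{for all }R\ge R_0. \tag{1.2}$$

For $R=1$ our result falls short of full sharpness. It shows that either $\alpha_*=\alpha_{**}$ or $\alpha_{**}\le1$. The second alternative is implausible, since $\mathcal V^1$ has density $0.659\ldots$, more than twice the numerical threshold of Bernoulli site percolation on $\mathbb Z^3$. We have not excluded it rigorously.

The proof of (1.1) uses the OSSS inequality [14] in the manner of Duminil-Copin, Raoufi and Tassion [6]. As in Muirhead's work on Gaussian fields [13], we split the randomness by scale. We then need the variables of scale $s$ to carry only a fraction $s^{-c}$ of the derivative in $\alpha$. This comparison of influences, of the type introduced in [1], is Theorem 4.1.

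To prove it, we add a long loop to the soup step by step until a connection is cut. This produces a pivotal location, but in the presence of an open path, which the soup does not contain. Theorem 3.1 shows that the effect of such a path is a positive semidefinite function of its two endpoints, provided that $\alpha\geq1$. Averaging over the distant endpoint then gains a power of $s$.

Section 2 collects notation and standard tools. Section 3 proves the Cauchy–Schwarz inequality, and Section 4 the bound on influences. We deduce (1.1) in Section 5 and treat large $R$ in Section 6.

Positive constants $c,C$ may change between occurrences. In Sections 4 and 5 they may depend on $R$ and on the parameters $\bar\alpha,\varepsilon$ introduced there. Elsewhere they are numerical.

## 2. Notation and preliminary results

We write $|\cdot|$ for the sup-norm on $\mathbb Z^3$ and $B(x,r)$ for its closed balls. A site is even or odd according to the sum of its coordinates. Paths $\gamma:y\to y'$ are nearest-neighbor paths of length $|\gamma|\ge0$. In unions, and as arguments of functions of sets, paths and collections of loops stand for the sets of sites that they visit. A function of subsets of $\mathbb Z^3$ is *local* if it depends on finitely many sites.

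For $s\ge1$ put
$$Q(\gamma)=\big(e^{-1/s^2}/6\big)^{|\gamma|},\qquad G_s(z)=\sum_{\gamma:0\to z}Q(\gamma).$$
Let $p_n(z)$ be the transition probabilities of simple random walk and $g=\sum_np_n$ its Green function. The Gaussian estimates for $p_n$ (see [8]) give
$$G_s(z)\le \frac{Ce^{-c|z|/s}}{1+|z|}\ \text{ for all }z,\qquad G_s(z)\ge\frac{c}{1+|z|}\ \text{ for }|z|\le s. \tag{2.1}$$
They also give $p_n(0)\le Cn^{-3/2}$ and, for large even $s$,
$$p_{s^2}(z)\ge cs^{-3}\qquad\text{for even }z\text{ with }|z|\le s. \tag{2.2}$$

We use the Mecke formula and the Russo formula for Poisson processes [7]. We also use the OSSS inequality [14]. It states that if $f$ is a $\{0,1\}$-valued function of finitely many independent, finitely valued variables, and an algorithm determines $f$ by querying them one at a time, then
$$\operatorname{Var}(f)\le\sum_v\mathbb P[v\text{ is queried}]\,\operatorname{Inf}_v. \tag{2.3}$$
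Here $\operatorname{Inf}_v$ is the probability that resampling $v$ changes $f$.

Throughout, $A$ denotes the Poisson process of loops with intensity
$$Q(\ell)/|\ell|=e^{-|\ell|/s^2}\mu(\ell).$$
Let $T_y$ be its number of visits to $y$, where a loop is counted at times $0,\dots,|\ell|-1$. An *excursion at $y$* is a loop rooted at $y$ with no intermediate visit to $y$. A loop $\ell$ rooted at $y$ is a concatenation of excursions, whose number we denote by $j(\ell)$. The following facts are standard.

**Lemma 2.1.** *For every local $F\ge0$ and every integer $k\ge1$,*
$$\mathbb E[T_yF(A)]=\sum_{\ell\text{ rooted at }y}Q(\ell)\,\mathbb E[F(A\cup\ell)], \tag{2.4}$$
$$\mathbb E[T_y^kF(A)]=\sum_{\ell\text{ rooted at }y}Q(\ell)\,j(\ell)^k\,\mathbb E[F(A\cup\ell);\,T_y=0]. \tag{2.5}$$

*Proof.* Identity (2.4) is the Mecke formula, after moving the root to a visit to $y$.

Let $r<1$ be the total $Q$-weight of the excursions at $y$. The same change of root shows that the number of loops of $A$ with exactly $j$ visits to $y$ is Poisson with mean $r^j/j$, and that their excursions are independent with law $Q/r$. Hence $\mathbb P[T_y=j]=(1-r)r^j$. The excursions of $A$ at $y$, listed in random order, therefore form a given loop $\ell$ rooted at $y$ with probability $(1-r)Q(\ell)$. They are independent of the loops that avoid $y$, and $1-r=\mathbb P[T_y=0]$. This gives (2.5). ∎

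## 3. A Cauchy–Schwarz inequality

This section contains the exact input of the proof. It relies on $\mathbb Z^3$ being bipartite and on $A$ having intensity parameter one.

**Theorem 3.1.** *Let $F\ge0$ be local. The kernel*
$$K(y,y')=\sum_{\gamma:y\to y'}Q(\gamma)\,\mathbb E[F(A\cup\gamma)]$$
*is symmetric and positive semidefinite on the even sites, and likewise on the odd sites.*

*Proof.* Take $y,y'$ even; the odd case is identical. By dominated convergence we may restrict all loops and paths to a finite set $\Lambda$.

For $M\in\mathbb N^\Lambda$, let $w_{y,y'}(M)$ be the sum over $\gamma:y\to y'$ of $Q(\gamma)$ times the probability that $A$ and $\gamma$ together visit each $x$ exactly $M_x$ times. The path is counted at times $0,\dots,|\gamma|$. Writing $n(\cdot)$ for vectors of visit counts and $Z$ for a normalizing constant, we have
$$\sum_Mw_{y,y'}(M)z^M=\frac1Z\Big(\sum_{\gamma:y\to y'}Q(\gamma)z^{n(\gamma)}\Big)\exp\Big(\sum_\ell\frac{Q(\ell)}{|\ell|}z^{n(\ell)}\Big). \tag{3.1}$$

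Introduce the set of labels $S_M=\{(x,i):1\le i\le M_x\}$. Give an arrow between two labels the weight $e^{-1/s^2}/6$ if they lie over nearest neighbors, and the weight $0$ otherwise. Put $M!=\prod_xM_x!$.

By (3.1) and the exponential formula for labelled structures, $Z\,M!\,w_{y,y'}(M)$ is the total weight of the arrangements of $S_M$ into directed cycles and one directed line, where the line runs from a label $a$ over $y$ to a label $a'$ over $y'$. For given $a$ and $a'$, such an arrangement is the same thing as a bijection
$$S_M\setminus\{a'\}\longrightarrow S_M\setminus\{a\},$$
which sends each label to its successor. This includes the case $a=a'$.

A bijection of nonzero weight reverses parity. It therefore consists of two unrelated matchings: one between the odd labels and the even labels other than $a'$, and one between the odd labels and the even labels other than $a$. Let $h(M')$ be the total weight of the perfect matchings between the even and odd labels of $S_{M'}$. Then
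$$w_{y,y'}(M)=\frac{\varphi_y(M)\,\varphi_{y'}(M)}{Z\,M!},\qquad \varphi_y(M)=M_y\,h(M-e_y),$$
with $\varphi_y(M)=0$ if $M_y=0$. Thus $K(y,y')=\sum_MF(\operatorname{supp}M)\,w_{y,y'}(M)$ is a Gram matrix. ∎

**Remark 3.2.** The expression of visit counts by permanents is classical (see [10]), and the splitting into two matchings is the one underlying the double dimer model. For a different exact result on adding a path to a loop soup, see Werner's switching identity on cable graphs [16].

## 4. The influence of long loops

Fix $\bar\alpha>1$ and $\varepsilon\in(0,1]$, and let $\alpha\in[1,\bar\alpha]$. We first divide the soup into independent blocks. We then add a few short loops whose intensity fluctuates on every scale.

*Scales* are the numbers $s=1,2,4,\dots$, and *$s$-boxes* are the sets $b=su+[0,s)^3$ with $u\in\mathbb Z^3$. For $n\geq2$ define
$$a_s(n)=\frac n{s^2}e^{-n/s^2}\,\mathbf 1\{s^2\le n\le4s^3\},\qquad \chi_s(n)=\frac{a_s(n)}{\sum_{s'}a_{s'}(n)}.$$
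The denominator lies in $[4e^{-4},1]$. To each $s$-box $b$ we attach two independent *loop blocks*, each a Poisson process with intensity
$$\lambda_b(\ell)=\tfrac\alpha2\,\chi_s(|\ell|)\,\mu(\ell)\,\mathbf 1\{\ell\text{ is rooted in }b\}.$$
The union of all loop blocks is $\mathcal L^\alpha$. By construction,
$$cs^{-2}Q(\ell)\le\lambda_b(\ell)\le Cs^{-2}Q(\ell)\quad\text{if }\ell\text{ is rooted in }b\text{ and }s^2\le|\ell|\le4s^3, \tag{4.1}$$
and $\lambda_b(\ell)=0$ otherwise. Loops with a given root have $\lambda_b$-mass at most $C\sum_{n\geq s^2}n^{-5/2}\le Cs^{-3}$, so the total mass of $\lambda_b$ is at most $C$.

Fix a loop $\sigma$ rooted at $0$ that visits exactly the sites of $B(0,2)$. Put $\sigma_x=x+\sigma$, $m=\mu(\sigma)$ and $\delta_s=s^{-1/20}$. For each $s$-box $b$, take a Poisson process on $b\times[0,1]$ of constant intensity $\varepsilon\delta_sm$ and a uniform variable $U_b\in[0,1]$, all independent. The *sprinkling block* of $b$ consists of the loops $\sigma_x$ for the points $(x,u)$ with $u\le U_b$.

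Let $\omega$ be the union of all blocks of both kinds. Since $\sum_s\delta_s\le30$, there is a coupling with
$$\mathcal L^\alpha\subseteq\omega\subseteq\mathcal L^{\alpha+30\varepsilon}. \tag{4.2}$$

Let $f$ be a local, nonincreasing, $\{0,1\}$-valued function of subsets of $\mathbb Z^3$. A loop $\ell$ is *pivotal* if $f(\omega)=1$ and $f(\omega\cup\ell)=0$. By the Russo formula,
$$D:=\sum_\ell\mu(\ell)\,\mathbb P[\ell\text{ is pivotal}]=-\frac{d}{d\alpha}\mathbb E[f(\omega)].$$

**Theorem 4.1.** *For every scale $s$,*
$$\sum_{\text{blocks }v\text{ of scale }s}\operatorname{Inf}_v\le Cs^{-1/20}D,$$
*where $C$ depends neither on $f$ nor on $s$.*

We fix $s$ for the rest of the section, and $b,b'$ denote $s$-boxes. Define
$$\Pi_x=\{O\subseteq\mathbb Z^3: f(O)=1,\ f(O\cup B(x,2))=0\},\qquad P_b=\sum_{x\in b}\mathbb P[\omega\in\Pi_x].$$
Since $\omega\in\Pi_x$ means that $\sigma_x$ is pivotal,
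$$\sum_bP_b\le D/m. \tag{4.3}$$

For each $b$ single out one of its two loop blocks, and let $N_b$ be the number of loops in it. Set
$$\xi_b=\frac1{N_b+1},\qquad J_b=\sum_\ell\lambda_b(\ell)\,\mathbb E[\xi_b;\ \ell\text{ is pivotal}].$$
Trivially,
$$\sum_bJ_b\le\bar\alpha D. \tag{4.4}$$

Given a box $b'$, let $\omega^u$ be obtained from $\omega$ by replacing $U_{b'}$ with $u$, so that $\omega^0\subseteq\omega\subseteq\omega^1$. Let $\Gamma\subseteq\mathbb Z^3$ be deterministic, and let $\xi$ be $1$ or $\xi_b$. Integrating the Russo formula over $u\in[0,1]$ gives
$$\varepsilon\delta_sm\sum_{x\in b'}\mathbb E[\xi;\ \omega\cup\Gamma\in\Pi_x]=\mathbb E\big[\xi\,\big(f(\omega^0\cup\Gamma)-f(\omega^1\cup\Gamma)\big)\big]. \tag{4.5}$$
This identity, which bounds a number of pivotal locations by a probability, is the purpose of the sprinkling blocks.

**Lemma 4.2.** *The sprinkling block of $b$ has influence at most $2\delta_smP_b$. Each loop block of $b$ has influence at most $CJ_b$.*

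*Proof.* Let $\omega^-$ be $\omega$ with the block removed. By monotonicity, the influence is at most $2\mathbb E[f(\omega^-)-f(\omega)]$. The first claim follows from (4.5) with $\Gamma=\varnothing$.

For a loop block, let $\Lambda\le C$ be the mass of $\lambda_b$. Let $f_j$ be the expectation of $f$ after adding $j$ independent loops of law $\lambda_b/\Lambda$ to $\omega^-$. Then
$$\mathbb E[f(\omega^-)-f(\omega)]=\sum_{j\ge0}(f_j-f_{j+1})\,\mathbb P[N_b>j]
\le e^\Lambda\sum_{j\ge0}(f_j-f_{j+1})\frac{\Lambda\,\mathbb P[N_b=j]}{j+1}=e^\Lambda J_b .$$
∎

It remains to improve (4.4) by a power of $s$. For this we introduce the kernels
$$K_x(y,y')=\sum_{\gamma:y\to y'}Q(\gamma)\,\mathbb P[\omega\cup\gamma\in\Pi_x],\qquad
K^b_x(y,y')=\sum_{\gamma:y\to y'}Q(\gamma)\,\mathbb E[\xi_b;\ \omega\cup\gamma\in\Pi_x].$$

We claim that
$$K_x\text{ and }K_x^b\text{ are positive semidefinite on each parity class.} \tag{4.6}$$
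Indeed, since $\alpha\ge1$,
$$\alpha\mu(\ell)-\lambda_b(\ell)\ge e^{-|\ell|/s^2}\mu(\ell).$$
For $|\ell|<s^2$ this holds because $\lambda_b(\ell)=0$, and otherwise because $1/2\ge e^{-1}$. Hence we can write $\omega=A\cup\omega'$ with $A$ independent of $(\omega',N_b)$. Applying Theorem 3.1 conditionally on $(\omega',N_b)$ proves (4.6).

The next lemma controls the diagonal of $K_x$.

**Lemma 4.3.** *For $|z|\le s$,*
$$\sum_xK_x(x+z,x+z)\le C(1+|z|)^2s^{1/50}D .$$

*Proof.* Write $y=x+z$. Separating the path of length zero and using (2.4),
$$K_x(y,y)=\mathbb P[\omega\cup\{y\}\in\Pi_x]+\mathbb E[T_y;\ \omega\in\Pi_x]. \tag{4.7}$$

If $\omega\cup\{y\}\in\Pi_x$, then $\omega\in\Pi_y$ or $\omega\cup B(y,2)\in\Pi_x$. The set $\omega\cup B(y,2)$ is distributed as the set visited by $\omega$ conditioned on $\sigma_y\in\mathcal L^\alpha$, an event of probability at least $1-e^{-m}$. By (4.3), the first term of (4.7) sums over $x$ to at most $CD$.

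For the second term, call an excursion at $y$ *covering* if it visits all of $B(x,2)$. Let $\pi$ be the total $Q$-weight of covering excursions; it depends only on $z$ and $s$. We claim that
$$\pi\ge c(1+|z|)^{-2}. \tag{4.8}$$
If $y\in B(x,2)$, this holds because $B(x,2)\setminus\{y\}$ is connected. Otherwise, follow a path from $y$ until its first visit to $x$, then $\sigma_x$, then any path from $x$ to $y$. The resulting loops are distinct, have total weight $Q(\sigma)G_s(z)^2/G_s(0)$, and each contains a covering excursion. The loops rooted at $y$ that contain a covering excursion have total weight at most $G_s(0)^2\pi$. Now (2.1) gives (4.8).

Let $k=100$. By (2.5),
$$\mathbb E[T_y^k;\ \omega\in\Pi_x]\le\sum_{\ell\text{ rooted at }y}Q(\ell)\,j(\ell)^k\,\mathbb P[\omega\cup\ell\in\Pi_x].$$
A loop $\ell$ that contributes to this sum has no covering excursion. Insert $k$ covering excursions into its list of excursions. There are $\binom{j(\ell)+k}{k}\ge j(\ell)^k/k!$ choices of positions. The new loop determines $\ell$ and all the choices made, and it is pivotal whenever $\omega\cup\ell\in\Pi_x$. Consequently,
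$$\sum_x\mathbb E[(\pi T_{x+z})^k;\ \omega\in\Pi_x]\le k!\sum_\ell Q(\ell)\,\mathbb P[\ell\text{ is pivotal}]\le k!\,s^2D,$$
because $Q(\ell)=|\ell|e^{-|\ell|/s^2}\mu(\ell)\le s^2\mu(\ell)$. Hölder's inequality and (4.3) yield
$$\sum_x\mathbb E[T_{x+z};\ \omega\in\Pi_x]\le C\pi^{-1}s^{2/k}D,$$
and (4.8) completes the proof. ∎

Next we bound $K_x^b$ after summing over both endpoints. Write $K_x^b=K_x^{b,\mathrm{short}}+K_x^{b,\mathrm{long}}$ according to whether $|\gamma|\le s^3$ or $|\gamma|>s^3$.

**Lemma 4.4.** *For large $s$ and all $b,b'$,*
$$\sum_{x\in b'}\ \sum_{\substack{y,y'\in b\\ y-y'\text{ even}}}K^{b,\mathrm{short}}_x(y,y')\le Cs^5\big(P_{b'}+J_b/\delta_s\big).$$

*Proof.* Apply (4.5) with $\Gamma=\gamma$ and $\xi=\xi_b$. Then complete $\gamma$ to a loop $\ell$ by appending a path from $y'$ to $y$ of length exactly $s^2$.

By (2.2), the possible completions have total weight at least $cs^{-3}$. The loop $\ell$ determines $\gamma$, is rooted in $b$, and satisfies $Q(\ell)\le Cs^2\lambda_b(\ell)$ by (4.1). Since $f$ is nonincreasing, the sum in the lemma is at most
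$$\frac{Cs^5}{\delta_s}\sum_\ell\lambda_b(\ell)\,\mathbb E\big[\xi_b\big(f(\omega^0)-f(\omega^1\cup\ell)\big)\big].$$

Again by monotonicity,
$$f(\omega^0)-f(\omega^1\cup\ell)\le\big[f(\omega^0)-f(\omega^1)\big]+\big[f(\omega)-f(\omega\cup\ell)\big]+\big[f(\omega^0\cup\ell)-f(\omega^1\cup\ell)\big].$$
The first bracket contributes at most $C\delta_sP_{b'}$ to the sum over $\ell$, by (4.5). The second contributes $J_b$. For the third, the factor $\xi_b$ cancels the number of loops in the Mecke formula, so its contribution is
$$\mathbb E[f(\omega^0)-f(\omega^1);\,N_b\ge1]\le C\delta_sP_{b'}.$$
∎

*Proof of Theorem 4.1.* By Lemma 4.2 and (4.3), it suffices to show that $\sum_bJ_b\le Cs^{-1/20}D$. By (4.4) we may assume that $s$ is large.

Let $\ell=(x_0,\dots,x_n)$ be pivotal. If $f(\omega\cup\{x_0\})=0$, then $\omega\in\Pi_{x_0}$. This case contributes at most $Cs^{-3}D$.

Otherwise, let $j$ be the largest even index with $f(\omega\cup\{x_0,\dots,x_j\})=1$. Then $j\le n-2$, and $\gamma=(x_0,\dots,x_j)$ satisfies $\omega\cup\gamma\in\Pi_{x_j}$. Summing over the remainder of the loop and using (4.1), we get
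$$\sum_bJ_b\le Cs^{-3}D+Cs^{-2}\sum_b\sum_x\ \sum_{\substack{y\in b,\ y-x\text{ even}\\|y-x|\le4s^3}}G_s(y-x)\,K^b_x(y,x). \tag{4.9}$$
Let $\rho=s^{3/5}$. We split the triple sum as $\Sigma_1+\Sigma_2$, according to whether $|y-x|\le\rho$ or $|y-x|>\rho$.

*The sum $\Sigma_1$.* By (4.6),
$$K_x^b(y,x)\le K_x(y,x)\le K_x(x,x)^{1/2}K_x(y,y)^{1/2}.$$
Hence, by (2.1) and Lemma 4.3,
$$\Sigma_1\le C\sum_{|z|\le\rho}\frac1{1+|z|}\,(1+|z|)\,s^{1/50}D\le Cs^{1.82}D. \tag{4.10}$$

*The sum $\Sigma_2$.* For fixed $b$ and $x$, let $c_y=G_s(y-x)$ for the sites $y$ that occur in $\Sigma_2$, and $c_y=0$ otherwise. This time we apply the Cauchy–Schwarz inequality after summing over $y$:
$$\sum_yc_yK_x^b(y,x)\le K_x(x,x)^{1/2}\Big(\sum_{y,y'}c_yc_{y'}K_x^b(y,y')\Big)^{1/2}
\le K_x(x,x)^{1/2}\Big(\sqrt{Y^{\mathrm{short}}_{b,x}}+\sqrt{Y^{\mathrm{long}}_{b,x}}\Big).$$
Here $Y^{\mathrm{short}}_{b,x}$ and $Y^{\mathrm{long}}_{b,x}$ are the double sums formed with the two parts of $K_x^b$.

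For $x\in b'$, (2.1) gives $c_y\le C\rho^{-1}\kappa(b,b')$, where $\kappa(b,b')=e^{-c\operatorname{dist}(b,b')/s}$ has bounded row and column sums. Put $X_{b'}=\sum_{x\in b'}K_x(x,x)$. By Lemma 4.4, the short paths contribute at most
$$C\rho^{-1}s^{5/2}\sum_{b,b'}\kappa(b,b')\,X_{b'}^{1/2}\big(P_{b'}+J_b/\delta_s\big)^{1/2}
\le C\rho^{-1}s^{5/2}\,(s^{1/50}D)^{1/2}(D/\delta_s)^{1/2}=Cs^{1.935}D. \tag{4.11}$$
In the inequality we used Lemma 4.3 with $z=0$, together with (4.3) and (4.4).

For a long path $\gamma:y\to y'$, bound $c_yc_{y'}$ by the total weight of pairs of paths $\gamma_1:x\to y$ and $\gamma_2:y'\to x$. The loop $\sigma_x\gamma_1\gamma\gamma_2$ is pivotal whenever $\omega\cup\gamma\in\Pi_x$. A loop $\ell$ arises in this way at most $|\ell|^2$ times. Therefore
$$\sum_{b,x}Y^{\mathrm{long}}_{b,x}\le C\sum_{|\ell|>s^3}|\ell|^2Q(\ell)\,\mathbb P[\ell\text{ is pivotal}]\le Cs^9e^{-s}D .$$
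Each $x$ occurs with at most $Cs^6$ boxes $b$. So the long paths contribute at most
$$C\,(s^6s^{1/50}D)^{1/2}(s^9e^{-s}D)^{1/2}\le CD. \tag{4.12}$$

Inserting (4.10)–(4.12) into (4.9) gives $\sum_bJ_b\le Cs^{-0.065}D$. ∎

## 5. Decay of connection probabilities

We now combine Theorem 4.1 with the OSSS inequality. The following statement implies (1.1).

**Theorem 5.1.** *Let $R\ge1$ and $\alpha_0\ge1$, and suppose that $\theta_n(\alpha_0)\to0$. For every $\alpha'>\alpha_0$ there is $c>0$ such that*
$$\theta_n(\alpha')\le\exp\big(-cn^{1/360}\big)\qquad\text{for all }n\ge1 .$$

*Proof.* Choose $\varepsilon\in(0,1]$ with $\alpha_0+32\varepsilon\le\alpha'$, and let $\bar\alpha=\alpha_0+2$. For $\alpha\in[\alpha_0,\bar\alpha]$, let $\omega$ be as in Section 4.

Let $\theta_n^x(\alpha)$ be the probability that $x$ is connected to $B(x,n)^c$ in the complement of $\omega$. Put
$$\Theta_n=\sup_x\theta^x_n,\qquad S_n=1+\sum_{i=1}^n\Theta_i,$$
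and let $\Theta_i=1$ for $i\le0$. By (4.2),
$$\theta_n(\alpha+30\varepsilon)\le\Theta_n(\alpha)\le\theta_n(\alpha). \tag{5.1}$$

*A differential inequality.* Let $f$ be the indicator of the event defining $\theta_n^x$. For $1\le j\le n$, every path realizing this event meets the shell
$$H_j=\{y:j\le|y-x|<j+R\}.$$
So $f$ is determined by exploring, within $B(x,n+R)$, the vacant clusters that meet $H_j$. To test a site, we query every block that could contain a loop through it.

To have finitely many variables, we merge all blocks above some scale into a single one, which is queried first. Its influence tends to zero as this scale grows. Each block enters only through the sites of $B(x,n+R)$ that it covers, so (2.3) applies.

A site is tested only if it lies in $H_j$ or is adjacent to a vacant site $y$ connected to $H_j$. For given $y$, the latter has probability at most $\Theta_{||y-x|-j|-R-1}$. If $j$ is chosen uniformly, a given site is thus tested with probability at most $CS_n/n$. A block of scale $s$ can reach at most $Cs^9$ sites. By (2.3) and Theorem 4.1,
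$$\theta_n^x(1-\theta_n^x)\le CD\sum_s\min\{1,s^9S_n/n\}\,s^{-1/20}\le CD\,(S_n/n)^{1/180}.$$
Since $1-\theta_n^x\ge1-e^{-m}$, there is $c_1>0$ such that
$$-\frac d{d\alpha}\log\theta_n^x\ge c_1\,(n/S_n)^{1/180}. \tag{5.2}$$

*Integration.* We follow Menshikov's iteration [12]. Let $\eta_0$ be the reciprocal of a large integer, and set
$$\eta_{j+1}=\eta_j^2,\qquad\alpha_{j+1}=\alpha_j+2c_1^{-1}(2\eta_j)^{1/180}\log(1/\eta_j).$$
We take $\eta_0$ so small that $\alpha_j\le\alpha_0+\varepsilon$ for all $j$. By (5.1) there is $n_0$ with $\Theta_{n_0}(\alpha_0)\le\eta_0$. Put $n_{j+1}=n_j/\eta_j$, so that $n_j=n_0\eta_0/\eta_j$.

Suppose that $\Theta_{n_j}(\alpha_j)\le\eta_j$. For $\alpha\ge\alpha_j$ we then have
$$S_{n_{j+1}}\le n_j+\eta_jn_{j+1}=2\eta_jn_{j+1}.$$
Integrating (5.2) over $[\alpha_j,\alpha_{j+1}]$ gives $\Theta_{n_{j+1}}(\alpha_{j+1})\le\eta_{j+1}$. By induction this holds for all $j$. For $n_j\le n\le n_{j+1}$ it follows that
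$$\Theta_n(\alpha_0+\varepsilon)\le\eta_j=\sqrt{\eta_{j+1}}\le\sqrt{n_0/n}.$$

Hence $S_n\le3\sqrt{n_0n}$ for all $n\geq1$ and $\alpha\ge\alpha_0+\varepsilon$. Integrating (5.2) once more, over $[\alpha_0+\varepsilon,\alpha_0+2\varepsilon]$, yields $\Theta_n(\alpha_0+2\varepsilon)\le\exp(-cn^{1/360})$. The theorem follows from (5.1). ∎

## 6. A lower bound on $\alpha_*$ for large $R$

In this last section we show that the critical intensity lies in the range covered by Theorem 5.1 when $R$ is large. This proves (1.2).

**Theorem 6.1.** *There is $R_0$ such that $\alpha_*(R)\ge3/2$ for all $R\ge R_0$.*

We use Ráth's embeddings of binary trees [15, Section 3], in dimension two and with initial scale one, in the following form. A $*$-path in $\mathbb Z^2$ is a path with steps of sup-norm one. For $n\ge0$ and $v\in6^n\mathbb Z^2$, there is a family of at most $C^{2^n}$ sets $\mathcal T\subset\mathbb Z^2$, each with $2^n$ points, such that:

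- every $*$-path from $\{|u-v|<6^n\}$ to $\{|u-v|\ge2\cdot6^n\}$ contains a member of the family;
- every member satisfies $\sum_{u'\in\mathcal T}(1+|u-u'|)^{-1}\le C$ for all $u\in\mathcal T$.

*Proof of Theorem 6.1.* Let $\alpha=3/2$ and $L=\lfloor R/4\rfloor$. For $u\in\mathbb Z^2$ let $\Lambda_u=L(u,0)+[0,L)^3$. Call $u$ *bad* if $\Lambda_u\cap\mathcal V^\alpha=\varnothing$. Vacant sites in boxes with neighboring labels are adjacent, so it suffices to find an infinite nearest-neighbor path in $\mathbb Z^2$ with no bad point.

Take $\mathcal T$ as above and put $W=\bigcup_{u\in\mathcal T}\Lambda_u$. Let $N$ be the number of visits of $\mathcal L^\alpha$ to $W$, and let
$$H(x,y)=g(x-y)-\mathbf 1_{x=y},\qquad x,y\in W.$$
Since $g(z)\le C/(1+|z|)$, the second property of $\mathcal T$ gives
$$\|H\|\le CL^2,\qquad\operatorname{tr}H^2\le CL|W|,\qquad\operatorname{tr}H=(g(0)-1)|W|.$$

Choose $\beta=c/L^2$ with $\beta\|H\|\le1/2$. The $\mu$-weight of loops with $j$ marked visits to $W$ is $\operatorname{tr}(H^j)/j$. Therefore
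$$\log\mathbb E[(1+\beta)^N]=\alpha\sum_{j\ge1}\frac{\beta^j}j\operatorname{tr}H^j\le\alpha\beta|W|\,\big(g(0)-1+C\beta L\big).$$
Watson's constant is $g(0)=1.516\ldots$ [17], so $\alpha(g(0)-1)<0.78$. If every point of $\mathcal T$ is bad, then $N\ge|W|=2^nL^3$. For large $L$, Markov's inequality bounds the probability of this by
$$e^{-\beta|W|/5}\le e^{-cL2^n}.$$
Hence the annulus of scale $n$ around $v$ is crossed by a bad $*$-path with probability at most $(Ce^{-cL})^{2^n}$.

If no infinite path without bad points starts at $0$, then either $0$ is bad or a bad $*$-circuit surrounds $0$. If such a circuit has diameter less than $3$, there is a bad point within distance $3$ of $0$. Otherwise its diameter lies in $[3\cdot6^n,18\cdot6^n)$ for some $n\geq0$. It then crosses the annulus of scale $n$ around one of boundedly many points $v\in6^n\mathbb Z^2$. The total probability is at most
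$$C\sum_{n\geq0}(Ce^{-cL})^{2^n},$$
which is less than $1$ for large $L$. ∎

**Remark 6.2.** 1) The hypothesis $\alpha\ge1$ is essential only for finding the process $A$ inside the soup. It is the intensity of the loops erased by Wilson's algorithm [10], and twice the intensity associated with the real Gaussian free field [11].

2) To obtain (1.2) for $R=1$, it would suffice to find one $\alpha>1$ at which $\theta_n(\alpha)$ does not decay stretched exponentially. The constants in the proof of Theorem 6.1 are far too weak for this.

3) We do not address local uniqueness below $\alpha_*$. Nor do we address percolation of the loops themselves, which is studied in [3].
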